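\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hm}{\mathcal H}
\newcommand{\w}{\wedge}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ck}{c_{\mathbf k}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\MA}{MA}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp conditions for Chern currents]{Sharp codimension conditions for Chern currents of singular metrics on vector bundles}
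\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\"ark\"ang, Raufi, Ruppenthal and Sera defined the $k$-th Chern current of a Griffiths positive or negative singular hermitian metric which degenerates in codimension at least $k$. We prove that it is enough that, for $2\le m\le k$, the set where $m$ eigenvalues degenerate has codimension at least $m$. The metric may thus degenerate along a hypersurface, and it need not be continuous anywhere. The current has order $0$, is the limit along every monotone regularization, and represents the Chern class. For metrics with analytic singularities we find, for every polynomial in the Chern forms, a condition which is both necessary and sufficient for convergence.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $X$ is a connected complex manifold of dimension $n$, and $E\to X$ is a holomorphic vector bundle of rank $r$. The Chern forms $c_k(E,h)$ of a smooth metric $h$ are polynomials in its curvature, so extending them to singular metrics is a problem of multiplying currents. We study this problem for the metrics introduced by Berndtsson and P\u aun \cite{BP}.

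\begin{df}
A \emph{Griffiths negative} singular metric $h$ on $E$ is a field of positive semidefinite hermitian forms such that $\|\xi\|_h^2$ is plurisubharmonic (psh) for all local holomorphic sections $\xi$. We always assume that $\det h\not\equiv0$. A \emph{Griffiths positive} singular metric is the dual of a negative one.
\end{df}

Curvature signs are thus meant in the weak sense. Smooth metrics are always positive definite. We state the definitions below for negative metrics. For a positive metric $h$ they are to be applied to $h^*$; recall that $c_k(E,h)=(-1)^kc_k(E^*,h^*)$ in the smooth case.

By an example of Raufi \cite{R}, the curvature of such a metric need not have measure coefficients. L\"ark\"ang, Raufi, Ruppenthal and Sera \cite{LRRS} were still able to define $c_k(E,h)$, as a closed current of order $0$, when $h$ degenerates only on a subvariety $V$ with $\codim V\ge k$. If $h$ is continuous outside $V$, this current is the limit of $c_k(E,h_j)$ for regularizations $h_j$ converging locally uniformly outside $V$, and the same holds for products of total degree $k$ (\cite{LRRS}, Theorem 1.5). Without continuity it is defined by an iterated limit (Theorem 1.11), and it represents $c_k(E)$ if $X$ is compact (Theorem 1.13).

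This hypothesis treats a metric that degenerates in one direction like a metric that vanishes altogether, and for $k\ge2$ it excludes degeneration along a hypersurface. We will see that the correct condition takes the number of degenerate directions into account.

\begin{df}
Let $\mu_1\le\dots\le\mu_r$ be the eigenvalues of the matrix of a Griffiths negative metric $h$ in a local holomorphic frame. For $1\le m\le r$ let
\[
\ph_m=\ph_m(h):=\log\tr\Lambda^{r-m+1}h=\log(\mu_m\cdots\mu_r)+O(1).
\]
This function is psh (see section \ref{sec:prel}). We let $V_m(h)$ be its unbounded locus, i.e.\ the closed set of points near which $\mu_m$ has no positive lower bound. We let $Z_m(h)\subseteq V_m(h)$ be the set where $\ph_m$ has positive Lelong number, and we put $V_0(h):=X$.
\end{df}

These sets do not depend on the frame, and $V_1\supseteq V_2\supseteq\dots\supseteq V_r$. Since $\ph_1=\log\det h$, the set on which \cite{LRRS} imposes a condition is $V_1$.

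Let $\Hm^d$ denote $d$-dimensional Hausdorff measure. A subvariety $V$ has codimension at least $m$ if and only if $\Hm^{2n-2m+2}(V)=0$. In degree $k$ we allow the following approximations.

\begin{df}\label{df:reg}
A \emph{local regularization} of a Griffiths negative metric $h$ is a sequence of smooth Griffiths negative metrics $h_j$ over an open set $U$ such that:\\
(a) $h_j\to h$ in $L^1_\loc(U)$;\\
(b) there is a closed set $N\subset U$ with $\Hm^{2n-2k+2}(N)=0$ such that, for each compact $K\subset U\setminus N$ and each $\eps>0$, we have $h_j\ge(1-\eps)h$ on $K$ for all large $j$.
\end{df}

Every sequence of smooth negative metrics decreasing to $h$ qualifies, with $N=\emptyset$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $h$ be a Griffiths positive or negative singular metric on $E$, and let $1\le k\le\min(r,n)$. Assume that
\begin{equation}\label{eq:cond}
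\Hm^{2n-2m+2}\big(V_m(h)\big)=0,\qquad m=2,\dots,k.
\end{equation}
Then there is a unique closed $(k,k)$-current $c_k(E,h)$ of order $0$ on $X$ such that $c_k(E,h_j)\to c_k(E,h)$ for every local regularization $\{h_j\}$ of $h$.

More generally, for $a=1,\dots,s$ let $h^a$ be a Griffiths positive or negative singular metric on $E_a\to X$, let $1\le k_a\le\rank E_a$, and let $k=k_1+\dots+k_s\le n$. Assume that
\begin{equation}\label{eq:condprod}
\Hm^{2n-2m+2}\big(V_{m_1}(h^1)\cap\dots\cap V_{m_s}(h^s)\big)=0
\end{equation}
whenever $0\le m_a\le k_a$ and $m:=m_1+\dots+m_s\ge2$. Then there is a unique closed $(k,k)$-current $c_{k_1}(E_1,h^1)\w\dots\w c_{k_s}(E_s,h^s)$ of order $0$ which is the limit of
\[
c_{k_1}(E_1,h^1_j)\w\dots\w c_{k_s}(E_s,h^s_j)
\]
for all local regularizations $\{h^a_j\}$ of the metrics $h^a$.
\end{thm}

\begin{remark}
(i) There is no condition on $V_1$ in \eqref{eq:cond}; it may be all of $X$. For instance, if at most one eigenvalue degenerates, so that $V_2=\emptyset$, then all the currents $c_k(E,h)$ exist.

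(ii) Theorem \ref{thm:main} contains Theorem 1.5 of \cite{LRRS}. In that situation $V_m\subseteq V$ for all $m\ge1$, and (b) holds with $N=V$. By the maximum principle the $h_j$ are locally uniformly bounded also near $V$, which gives (a). Moreover, since each factor may have its own regularization, the iterated limits in \cite{LRRS}, Theorem 1.11, can be replaced by a single limit.

(iii) For line bundles, \eqref{eq:condprod} is the familiar condition for multiplying closed positive $(1,1)$-currents. It is due to Demailly (\cite{D}, Chapter III, \S4) with the exponent $2n-2m+1$, and to Forn\ae ss and Sibony \cite{FS} with the exponent $2n-2m+2$.
\end{remark}

Different characteristic forms of the same degree thus require different conditions. Let $P\neq0$ be a polynomial in $c_1,\dots,c_r$ of weighted degree $k$, where $1\le k\le n$. We also regard $P$ as a homogeneous symmetric polynomial of degree $k$ in the Chern roots $x_1,\dots,x_r$, and we define
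\[
d_m(P):=\text{the total degree of $P$ in the variables } x_1,\dots,x_m.
\]
For example, $d_m(c_k)=\min(m,k)$, whereas $d_m=k$ for the $k$-th Segre form and the $k$-th Chern character form. For the Schur polynomial $S_\lambda(x_1,\dots,x_r)$ we have $d_m=\lambda_1+\dots+\lambda_m$.

\begin{cor}\label{cor:P}
Assume that $\Hm^{2n-2d_m(P)+2}(V_m(h))=0$ for all $m$ with $d_m(P)\ge2$. Then there is a closed current $P(E,h)$ of order $0$ such that $P(E,h_j)\to P(E,h)$ for every local regularization of $h$.
\end{cor}

The numbers $d_m(P)$ cannot be lowered. This is true for each polynomial and for each individual metric, in the following sense.

\begin{thm}\label{thm:nec}
Let $h$ be a Griffiths positive or negative singular metric on $E$. Assume that, for some $m$, the set $Z_m(h)$ contains a non-empty locally closed complex submanifold of codimension less than $d_m(P)$. Then there are a monotone local regularization $\{h_j\}$ of $h$ and a test form $\gamma$ such that $\int P(E,h_j)\w\gamma$ is unbounded.
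\end{thm}

Following \cite{LRSW}, a negative metric has \emph{analytic singularities} if, outside the zero section of $E$, the function $\log\|v\|_h^2$ is locally of the form $c\log|F|^2+O(1)$, with $c>0$ and $F$ a holomorphic tuple. For these metrics the two results match exactly.

\begin{cor}\label{cor:iff}
Assume that $h$ has analytic singularities. Then $V_m(h)=Z_m(h)$ is the subvariety where $h$ (or $h^*$, if $h$ is positive) has corank at least $m$, and the following are equivalent:\\
(i) $P(E,h_j)$ converges for every local regularization of $h$;\\
(ii) $P(E,h_j)$ is weakly bounded for every monotone local regularization of $h$;\\
(iii) $\codim V_m(h)\ge d_m(P)$ for $m=1,\dots,r$.
\end{cor}

\begin{ex}
(i) Let $f\colon E\to X\times\C^{r+e}$ be a generically injective morphism, and let $\|v\|_h=|f(v)|$, cf.\ \cite{Hos}. Then $V_m=\{\dim\ker f\ge m\}$. Suppose that $V_1\neq\emptyset$ and that each non-empty $V_m$ has the expected codimension $m(e+m)$. The results of \cite{LRRS} apply to polynomials of \emph{degree} $k\le e+1$. By Corollary \ref{cor:iff} and Lemma \ref{lma:degree} below, $P(E,h)$ exists precisely when each monomial $c_{k_1}\cdots c_{k_s}$ of $P$ has at most $e+1$ \emph{factors}, whatever its degree. If $e=0$, then all the $c_k(E,h)$ exist but $c_1(E,h)^2$ does not.

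(ii) Let $2\le m\le k$ and $h=(|z_1|^2+\dots+|z_{m-1}|^2)I_m\oplus I_{r-m}$ on $\C^n$. All the conditions \eqref{eq:cond} hold except the $m$-th, and $V_m$ has locally finite $\Hm^{2n-2m+2}$-measure. By Theorem \ref{thm:nec}, $c_k$ diverges along some regularization. Hence none of the conditions \eqref{eq:cond} can be omitted, and none of the exponents can be raised.
\end{ex}

The currents have the expected cohomology classes, also when $X$ is not compact.

\begin{thm}\label{thm:coh}
The currents of Theorem \ref{thm:main} and Corollary \ref{cor:P} lie in the same de Rham classes as the corresponding forms of smooth metrics. If $X$ is compact, the same holds for the Bott--Chern classes.
\end{thm}

The construction in \cite{LRRS} goes through Segre forms. That route is closed to us, since by Corollary \ref{cor:iff} the Segre forms may diverge while $c_k$ converges. We use instead the pointwise estimate
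\[
|c_k(E,h)|\le C\,dd^c\ph_1\w dd^c\ph_2\w\dots\w dd^c\ph_k
\]
for smooth negative metrics, in which the most singular function $\ph_1$ occurs only once. A companion estimate for Bott--Chern forms reduces the convergence to a statement about psh functions.

\begin{remark}
(i) There are other ways of defining Chern currents in degrees above $\codim V_1$. For analytic singularities, L\"ark\"ang, Raufi, Sera and Wulcan \cite{LRSW} construct currents in all degrees, which in general depend on a smooth reference metric $h_0$. Andersson and L\"ark\"ang \cite{AL} show that the resulting Segre currents, but not the Chern currents, are limits along $h+\eps h_0$. Limits along special families of connections attached to a bundle map were studied by Harvey and Lawson \cite{HL}. Xia \cite{X} defines non-pluripolar Chern currents for arbitrary singularities; these discard the mass on the polar set and need not represent the Chern classes. In contrast to these works, we ask when the limit is the same for \emph{all} regularizations.

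(ii) For general singularities a gap remains between the condition on $V_m$ in Corollary \ref{cor:P} and the condition on $Z_m$ in Theorem \ref{thm:nec}, and we do not determine the exact domain of $P$. It cannot be described by these sets, even in rank one. Indeed, the weights $u=-(-\log|z_1|)^t$, $0<t<1$, near $0\in\C^2$ all give the same $V_1$ and $Z_1$, but by B\l ocki's theorem \cite{Bl} the measure $(dd^cu)^2$ is well defined exactly when $t<1/2$.
\end{remark}

Section \ref{sec:forms} contains the pointwise estimates, and section \ref{sec:prel} the pluripotential theory that we need. Theorem \ref{thm:main} is proved in section \ref{sec:currents}, Theorem \ref{thm:nec} in section \ref{sec:nec}, and Theorem \ref{thm:coh} in section \ref{sec:coh}.

\section{Chern forms}\label{sec:forms}

\noindent We put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. For real $(k,k)$-forms we write $|\alpha|\le\beta$ if $-\beta\le\alpha\le\beta$ on every complex $k$-dimensional subspace of the tangent space. A $(k,k)$-form is determined by these restrictions, so the norm of $\alpha$ is then at most a dimensional constant times the norm of $\beta$.

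We will use the following inequality of Gurvits. It is \cite{Gu}, Corollary 2.5, applied to the determinant of a linear combination of positive definite matrices.

\begin{thm}\label{thm:Gurvits}
If $\theta_1,\dots,\theta_k$ are strictly positive constant $(1,1)$-forms on $\C^k$, then
\[
\inf_{t_1,\dots,t_k>0}\frac{(t_1\theta_1+\dots+t_k\theta_k)^k}{t_1\cdots t_k}\le k^k\,\theta_1\w\dots\w\theta_k .
\]
\end{thm}

It yields an analogue of Hadamard's determinant inequality. (Mixed discriminants and scaling were applied to the positivity problem for Chern forms by Finski \cite{Fi}.) Call a matrix $R=(R_{il})$ of $(1,1)$-forms \emph{Griffiths positive} if $\sum R_{il}v_i\bar v_l\ge0$ for all vectors $v$.

\begin{lma}\label{lma:Hadamard}
Let $R$ be a Griffiths positive $k\times k$ matrix of $(1,1)$-forms, and let $A$ be a positive semidefinite hermitian $k\times k$ matrix. Then, with $C$ depending only on $k$,
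\[
|\det R|\le C\,R_{11}\w\dots\w R_{kk},\qquad
\Big|\frac{d}{d\eps}\det(R+\eps A)\big|_{\eps=0}\Big|\le C\sum_{i=1}^kA_{ii}\bigwedge_{l\ne i}R_{ll}.
\]
\end{lma}

\begin{proof}
For the first inequality we restrict to a $k$-dimensional subspace. By continuity we may assume that all $R_{ii}$ are strictly positive. Choose coordinates in which $\tr R$ is the euclidean form. Then
\[
0\le\sum R_{il}(\xi,\bar\xi)v_i\bar v_l\le|\xi|^2|v|^2,
\]
and polarization in $\xi$ and $v$ bounds all coefficients of $R$. Hence $|\det R|\le C(\tr R)^k$. Applying this to the Griffiths positive matrix $(\sqrt{t_it_l}\,R_{il})$ gives
\[
t_1\cdots t_k\,|\det R|\le C\,(t_1R_{11}+\dots+t_kR_{kk})^k,
\]
and we conclude by Theorem \ref{thm:Gurvits}.

For the second inequality, add a variable $\zeta$. Then apply the first one to $R+A\,dd^c|\zeta|^2$ on the subspaces $S\times\C_\zeta$ with $\dim S=k-1$.
\end{proof}

For a smooth metric $g$ with curvature $\Theta$, put $R(g)=-\frac{\sqrt{-1}}{2\pi}\Theta$. Then $g$ is Griffiths negative if and only if the matrix of $R(g)$ in an orthonormal basis is Griffiths positive. The form $(-1)^kc_k(E,g)$ is the sum of the principal $k\times k$ minors of this matrix.

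\begin{lma}\label{lma:diag}
Let $g_t$ be a smooth increasing family of smooth Griffiths negative metrics on a trivial bundle. Put $R=R(g_t)$, $A=g_t^{-1}\dot g_t$ and $\ph_m=\ph_m(g_t)$. For each $t$ and each point $x$ there is a $g_t(x)$-orthonormal basis in which, at $x$,
\[
0\le R_{ii}\le 2^r\,dd^c\ph_m,\qquad 0\le A_{ii}\le2^r\,\dot\ph_m\qquad\text{for all } i\ge m.
\]
In particular, $\ph_m(g_t)$ is psh and increasing in $t$.
\end{lma}

\begin{proof}
A constant unitary change of frame does not affect $\ph_m$. So we may assume that $g_t(x)=\diag(\mu_1,\dots,\mu_r)$ with $\mu_1\le\dots\le\mu_r$, and we use the basis $e_i/\sqrt{\mu_i}$. We have $\ph_m=\log\sum_Ie^{\psi_I}$, where $e^{\psi_I}$ runs over the principal minors of $g_t$ with $|I|=r-m+1$. Curvature decreases in holomorphic subbundles, so $dd^c\psi_I\ge\sum_{i\in I}R_{ii}$ at $x$. Also $\dot\psi_I=\sum_{i\in I}A_{ii}$ at $x$. With $p_I=e^{\psi_I-\ph_m}$, convexity gives
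\[
dd^c\ph_m\ge\sum_Ip_I\,dd^c\psi_I,\qquad\text{and}\qquad \dot\ph_m=\sum_Ip_I\dot\psi_I.
\]
All terms are non-negative, and $p_I(x)\ge2^{-r}$ for $I=\{m,\dots,r\}$.
\end{proof}

For a tuple $v=(v_1,\dots,v_k)$ of smooth psh functions, let $\MA(v)=dd^cv_1\w\dots\w dd^cv_k$. An \emph{increasing path} is a smooth family $v(t)$, $0\le t\le1$, of such tuples with all $\dot v_i\ge0$. To a path we attach the strongly positive $(k-1,k-1)$-form
\[
W[v]:=\int_0^1\sum_{i=1}^k\dot v_i(t)\bigwedge_{l\ne i}dd^cv_l(t)\,dt,
\]
which satisfies
\begin{equation}\label{eq:ddcW}
dd^cW[v]=\MA(v(1))-\MA(v(0)).
\end{equation}

Fix $k_1,\dots,k_s$ with sum $k$. For Griffiths negative metrics $g=(g^1,\dots,g^s)$ on trivial bundles $E_1,\dots,E_s$, let $u(g)$ be the $k$-tuple of functions $\ph_m(g^a)$, where $1\le a\le s$ and $1\le m\le k_a$. If $g$ is smooth, let $\ck(g)=c_{k_1}(E_1,g^1)\w\dots\w c_{k_s}(E_s,g^s)$. Inequalities between tuples are meant componentwise.

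\begin{prop}\label{prop:dom}
Let $g\le g'$ be tuples of smooth Griffiths negative metrics, and let $g_t=(1-t)g+tg'$. Then $u(g_t)$ is an increasing path, and there is a smooth form $B$ with $dd^cB=\ck(g')-\ck(g)$ such that
\[
|\ck(g)|\le C\,\MA(u(g)),\qquad |B|\le C\,W[u(g_t)].
\]
The constant $C$ depends only on the ranks.
\end{prop}

\begin{proof}
Sums of negative metrics are negative, so Lemma \ref{lma:diag} applies to each $g^a_t$. Let $R$ and $A$ be the block diagonal matrices with blocks $R(g_t^a)$ and $(g_t^a)^{-1}\dot g_t^a$. Then $(-1)^k\ck(g_t)=\sigma(R)$, where $\sigma$ is the sum of those principal $k\times k$ minors which use $k_a$ indices from the $a$-th block for each $a$. By the transgression formula of Bott and Chern \cite{BC},
\[
\frac d{dt}\sigma(R)=dd^c\Big(\frac{d}{d\eps}\sigma(R+\eps A)\big|_{\eps=0}\Big).
\]
Let $(-1)^kB$ be the integral over $0\le t\le1$ of the form in parentheses.

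At a given point and time, use the bases from Lemma \ref{lma:diag} and estimate each minor by Lemma \ref{lma:Hadamard}. If a minor uses the indices $i_1<\dots<i_{k_a}$ from the $a$-th block, then $i_m\ge m$. The corresponding diagonal entries of $R$ and $A$ are therefore at most $2^{\rank E_a}$ times $dd^c\ph_m(g_t^a)$ and $\frac d{dt}\ph_m(g^a_t)$, respectively. This gives both estimates.
\end{proof}

The next lemma allows us to pass from products to general polynomials.

\begin{lma}\label{lma:degree}
The number $d_m(P)$ is the maximum of $\sum_a\min(m,k_a)$ over the monomials $c_{k_1}\cdots c_{k_s}$ that occur in $P$.
\end{lma}

\begin{proof}
Let $x'=(x_1,\dots,x_m)$ and $x''=(x_{m+1},\dots,x_r)$, and let $\sigma_l$ be the elementary symmetric polynomials. The part of $\sigma_l(x)$ of highest degree in $x'$ is $\sigma_l(x')$ if $l\le m$, and $\sigma_m(x')\sigma_{l-m}(x'')$ if $l>m$. These $r$ polynomials are algebraically independent, so the highest parts of different monomials cannot cancel.
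\end{proof}

\section{Preliminaries}\label{sec:prel}

\noindent Let $h$ be a Griffiths negative metric on the trivial bundle over a domain $\Omega\subset\C^n$, and let $\kappa_\eps$ be a radial approximate identity. On relatively compact subsets, the metrics $h*\kappa_\eps+\eps I$ are smooth and Griffiths negative, and they decrease to $h$ (\cite{BP}, Proposition 3.1). Hence the functions $\ph_m(h)$ on $\Omega$ and
\[
\Phi(z,v):=\log\|v\|^2_{h(z)}\quad\text{on }\Omega\times\C^r
\]
are psh, being decreasing limits of psh functions. The entries of $h$ are locally bounded. Thus $\ph_m\ge\ph_1-O(1)$ locally, and $\ph_m\not\equiv-\infty$.

We write $L(u)$ for the unbounded locus of a psh function $u$. We will use Hartogs' lemma in the following form: if psh functions $u^j$ converge in $L^1_\loc$ to a psh function $u$, and $b$ is continuous with $b>u$ on a compact set $K$, then $u^j<b$ on $K$ for large $j$. Applied to $e^\Phi$ on the product of $K$ with the unit sphere, it gives the same statement for Griffiths negative metrics. We also need a standard slicing lemma (\cite{D}, Chapter III, Lemma 4.7).

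\begin{lma}\label{lma:slice}
Let $F$ be a closed subset of a neighborhood of $0\in\C^n$ with $\Hm^{2p+1}(F)=0$, where $p<n$. For almost all unitary coordinates $(z',z'')\in\C^p\times\C^{n-p}$, there are arbitrarily small balls $B'$, $B''$ centered at $0$ such that $F\cap(\overline{B'}\times\partial B'')=\emptyset$.
\end{lma}

\begin{lma}\label{lma:seq}
Let $\alpha_l,\beta_j\in[0,\infty)$. Assume that there are integers $l_0(j)\ge j$ such that $\liminf_j(\beta_j-\alpha_{l(j)})\ge0$ for every choice of $l(j)\ge l_0(j)$. Then $\limsup\alpha_l$ is finite and at most $\liminf\beta_j$.
\end{lma}

\begin{proof}
If $\limsup\alpha_l=\infty$, we could choose $l(j)$ with $\alpha_{l(j)}>\beta_j+1$, a contradiction. Now choose $l(j)$ so that $\alpha_{l(j)}\to\limsup\alpha_l$.
\end{proof}

Let $u=(u_1,\dots,u_k)$, $k\le n$, be psh functions on $\Omega$, none of them identically $-\infty$. A sequence $v^j$ of tuples of smooth psh functions \emph{approximates} $u$ if $v^j\to u$ in $L^1_\loc$ and the following holds: there is a closed \emph{exceptional set} $N$ with $\Hm^{2n-2k+2}(N)=0$ such that, for each compact $K\subset\Omega\setminus N$ and each $\eps>0$, we have $v^j\ge u-\eps$ on $K$ for large $j$.

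The paths in Proposition \ref{prop:dom} are not linear, so we need a version of the convergence theorems of \cite{D} and \cite{FS} for arbitrary increasing paths. In the proof, the modification near the boundary comes from \cite{BT}, and the test forms are a variant of the Hartogs figure argument of \cite{FS}.

\begin{prop}\label{prop:scalar}
Assume that
\begin{equation}\label{eq:H}
\Hm^{2n-2|I|+2}\Big(\bigcap_{i\in I}L(u_i)\Big)=0\qquad\text{for all } I\subseteq\{1,\dots,k\}\text{ with }|I|\ge2.
\end{equation}
Let $v^j(t)$ be increasing paths such that both $v^j(0)$ and $v^j(1)$ approximate $u$. Then the mass of $W[v^j]$ on each compact set tends to $0$.
\end{prop}

\begin{proof}
We use induction on $k$. If $k=1$, then $W[v^j]=v^j(1)-v^j(0)\to0$ in $L^1_\loc$. Let $k\ge2$, $p=n-k+1$ and $\omega=dd^c|z|^2$. Let $N$ be an exceptional set for $v^j(0)$, and hence also for $v^j(1)$. The closed set $F=N\cup\bigcap_{i=1}^kL(u_i)$ satisfies $\Hm^{2p}(F)=0$. It is enough to prove the claim near a given point, which we take to be $0$.

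\smallskip
\emph{Step 1: $0\notin F$.} We may assume that $u_k$ is bounded on a closed ball $K=\{|z|\le2\delta\}\subset\Omega\setminus N$. Adding constants that tend to $0$ does not change $W[v^j]$, so we may also assume that $v^j(0)>u$ on $K$. Then $|v_k^j(t)|\le C_0$ on $K$, with $C_0$ independent of $j$ and $t$.

Let $B=\{|z|<\delta\}$ and $\rho=\lambda(|z|^2-\delta^2/8)$, where $\lambda\delta^2/16\ge C_0+1$. Take a smooth convex function $\theta$ with $\theta(x)=0$ for $x\le-1$ and $\theta(x)=x$ for $x\ge1$. For a tuple $v$ of smooth psh functions with $|v_k|\le C_0$, put
\[
v'=(v_1,\dots,v_{k-1}),\qquad \tilde v_k=\rho+\theta(v_k-\rho),\qquad\tilde v=(v',\tilde v_k).
\]
The function $\tilde v_k$ is psh, increases with $v_k$, and equals $v_k$ for $|z|\le\delta/4$. The function $\tilde v_k-\rho$ is non-negative and vanishes for $|z|\ge\delta/2$. Define
\[
J(v)=\int_B(\tilde v_k-\rho)\MA(v')\w\omega^p\ \ge0.
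\]
Differentiate $J$ along an increasing path. In the terms containing $dd^c\dot v_i$, $i<k$, move $dd^c$ to $\tilde v_k-\rho$, and use $dd^c\rho=\lambda\omega$. Integration in $t$ gives
\begin{equation}\label{eq:J}
J(v(1))-J(v(0))=\int_BW[\tilde v]\w\omega^p-\lambda\int_BW[v']\w\omega^{p+1}.
\end{equation}
By induction, the last integral tends to $0$ along any sequence of increasing paths whose endpoints lie above $u$ and converge to $u$ on the interior of $K$.

By Hartogs' lemma there are $l_0(j)\ge j$ such that $v^l(1)\le v^j(0)$ on $K$ for $l\ge l_0(j)$. For any $l(j)\ge l_0(j)$, apply \eqref{eq:J} to the linear paths from $v^{l(j)}(1)$ to $v^j(0)$. We get
\[
\liminf_j\big(J(v^j(0))-J(v^{l(j)}(1))\big)\ge0.
\]
By Lemma \ref{lma:seq}, $\limsup_j\big(J(v^j(1))-J(v^j(0))\big)\le0$. Now \eqref{eq:J}, applied to the given paths, shows that $\int_BW[\tilde v^j]\w\omega^p\to0$. Since $W[\tilde v^j]$ is positive and equals $W[v^j]$ for $|z|<\delta/4$, the claim holds near $0$.

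\smallskip
\emph{Step 2: $0\in F$.} Choose coordinates and balls as in Lemma \ref{lma:slice}, with $B'\times B''\Subset\Omega$. Let $5\delta$ be the radius of $B'$, and write $B'_c=\{|z'|<c\delta\}$. Take a smooth function $\chi(z'')\ge0$ with compact support in $B''$, equal to $1$ near $0$, such that $\overline{B'}\times\supp d\chi$ does not meet $F$. The projection $F'\subset\C^p$ of $F\cap(\overline{B'}\times\overline{B''})$ is compact and has Lebesgue measure zero.

Let $\omega'=dd^c|z'|^2$, and normalize the Laplacian on $\C^p$ by $dd^cf\w(\omega')^{p-1}=(\Delta f)(\omega')^p$. Let $\Gamma$ be its radial fundamental solution, and let $\kappa_\eps$ be a radial approximate identity on $\C^p$ with support in $\{|z'|\le\eps\}$. The function $G_\eps=\Gamma*\kappa_\eps-\Gamma$ is non-negative and supported in the same ball. It satisfies $\Delta G_\eps=\kappa_\eps-\delta_0$ and $\int G_\eps=c_0\eps^2$, with $c_0>0$.

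For $\vartheta\in C_c^\infty(B'_4\setminus F')$ with $0\le\vartheta\le1$, and $0<\eps\le\delta$, put $f=G_\eps*\vartheta$ and
\[
J_f(v)=\int f\chi\,\MA(v)\w(\omega')^{p-1}\ \ge0.
\]
We have $\Delta f=\kappa_\eps*\vartheta-\vartheta$. Consider any sequence of increasing paths $w^j$, defined near $\overline{B'}\times\overline{B''}$, whose endpoints approximate $u$ with exceptional set $N$. By \eqref{eq:ddcW} and Stokes' theorem,
\begin{equation}\label{eq:Jf}
J_f(w^j(1))-J_f(w^j(0))=\int(\kappa_\eps*\vartheta)\,\chi\,W[w^j]\w(\omega')^p+o(1)\qquad(j\to\infty).
\end{equation}
Indeed, each remaining term contains $\vartheta$ or a derivative of $\chi$. It is thus supported in a fixed compact set disjoint from $F$, and tends to $0$ by Step 1.

Since $F'$ is closed and of measure zero, we can take $\vartheta$ arbitrarily close in $L^1$ to the characteristic function of $B'_4$. As $G_\delta$ is integrable, this gives a function $f_0=G_\delta*\vartheta$ with a positive lower bound on $B'_3$. Let $b^j=u*\kappa_{1/j}+1/j$, with convolution in $\C^n$. By Hartogs' lemma, $v^l(1)\le b^j$ on a fixed neighborhood of $\overline{B'}\times\overline{B''}$ when $l$ is large in terms of $j$. Apply \eqref{eq:Jf} to the linear paths from $v^{l(j)}(1)$ to $b^j$. The integral on the right is non-negative, so Lemma \ref{lma:seq} shows that $J_{f_0}(v^j(1))$ is bounded.

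Now let $0<\eps\le\delta$. Choose $\vartheta\in C_c^\infty(B_2'\setminus F')$ so close to the characteristic function of $B_2'$ that $\kappa_\eps*\vartheta\ge1/2$ on $B'_1$. Then $f=G_\eps*\vartheta$ is supported in $B_3'$ and $f\le c_0\eps^2$. Hence $f\le C\eps^2f_0$, with $C$ independent of $\eps$. From \eqref{eq:Jf} and $J_f(v^j(0))\ge0$ we obtain
\[
\limsup_j\int_{B'_1\times B''}\chi\,W[v^j]\w(\omega')^p\le2\limsup_jJ_f(v^j(1))\le2C\eps^2\sup_jJ_{f_0}(v^j(1)).
\]
Letting $\eps\to0$, we see that the mass of $W[v^j]\w(\omega')^p$ near $0$ tends to $0$. This holds for almost all unitary coordinates. Finitely many of the corresponding forms $(\omega')^p$ span the space of constant $(p,p)$-forms, so the claim holds near $0$.
\end{proof}

\section{Chern currents}\label{sec:currents}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first statement is the case $s=1$ of the second. By duality we may assume that all the metrics in $h=(h^1,\dots,h^s)$ are negative. We first work over a coordinate ball $\Omega$ on which the bundles are trivial.

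The tuple $u(h)$ satisfies \eqref{eq:H}. To see this, take a set $I$ of its components. Let $m_a$ be the largest $m$ such that $\ph_m(h^a)$ belongs to $I$, or $0$ if there is none. The intersection in \eqref{eq:H} is then $\bigcap_aV_{m_a}(h^a)$, and $|I|\le\sum m_a$. Thus \eqref{eq:H} follows from \eqref{eq:condprod}.

Next, if $g_j$ is a tuple of local regularizations of $h$, then $u(g_j)$ approximates $u(h)$. The lower bound follows from Definition \ref{df:reg} (b), because $e^{\ph_m}$ is monotone and homogeneous in the metric. Furthermore, the psh functions $u(g_j)$ are locally uniformly bounded above and converge locally in measure to $u(h)$. By the compactness theorem for psh functions they converge in $L^1_\loc$.

Let $T(g)$ denote either $\ck(g)$ or $\MA(u(g))$. By Proposition \ref{prop:dom}, formula \eqref{eq:ddcW} and Proposition \ref{prop:scalar},
\begin{equation}\label{eq:compare}
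T(g'_j)-T(g_j)\to0\qquad\text{whenever $g_j\le g'_j$ are local regularizations of $h$.}
\end{equation}

Let $\Omega'\Subset\Omega$ be a ball, and let $b_j=h*\kappa_{1/j}+I/j$ near $\overline{\Omega'}$. We may apply \eqref{eq:compare} to $b_{l(j)}\le b_j$ for any $l(j)\ge j$. So $T(b_j)$ is a Cauchy sequence on each test form, and converges to a closed current $T(h)$ on $\Omega'$. If $h_j$ is an arbitrary regularization on $\Omega$, Hartogs' lemma gives indices $l(j)\to\infty$ such that $h_j\le b_{l(j)}$ on $\Omega'$ for large $j$. By \eqref{eq:compare}, $T(h_j)\to T(h)$ on $\Omega'$.

The positive forms $\MA(u(h_j))$ converge, so their masses are locally bounded. By Proposition \ref{prop:dom} the same is true of $\ck(h_j)$, and hence $\ck(h)$ has order $0$. Finally, neither $\ck(h_j)$ nor the notion of a local regularization depends on the frames or coordinates. The local limits therefore agree on overlaps, and they define the required current on $X$. It is unique because local regularizations exist near every point.
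\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:P}]
Let $c_{k_1}\cdots c_{k_s}$ occur in $P$, let $0\le m_a\le k_a$ with $\sum m_a\ge2$, and put $l=\max m_a$. Then $\bigcap_aV_{m_a}(h)=V_l(h)$, and Lemma \ref{lma:degree} gives
\[
\sum m_a\le\sum\min(l,k_a)\le d_l(P).
\]
Thus \eqref{eq:condprod} holds for every monomial of $P$.
\end{proof}

\section{Divergent regularizations}\label{sec:nec}

\noindent In this section $h$ is Griffiths negative, which is no restriction by duality. We normalize Lelong numbers by $\nu(u,x)=\liminf_{z\to x}u(z)/\log|z-x|$. We use two classical facts about a psh function $u$. The sets $\{\nu(u,\cdot)\ge c\}$, $c>0$, are analytic \cite{Siu}. If $\nu(u,x)=0$, then $e^{-tu}$ is integrable near $x$ for every $t>0$ \cite{Sk}; the converse is elementary.

\begin{lma}\label{lma:frame}
Let $Y\subseteq Z_m(h)$ be a non-empty submanifold of codimension $q<n$. Near some point of $Y$ there are coordinates $(z',z'')\in\C^q\times\C^{n-q}$ with $Y=\{z'=0\}$, a holomorphic frame $e_1,\dots,e_r$, and constants $C,\beta>0$ such that
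\[
\|e_i\|_h\le C|z'|^\beta,\qquad i=1,\dots,m.
\]
\end{lma}

\begin{proof}
We work in a trivialization. Let $K_x$ be the vector space of all $v\in\C^r$ such that $\|v\|_{h(z)}=O(|z-x|^\beta)$ for some $\beta>0$. Since $h$ is locally bounded, $v\in K_x$ if and only if $\nu(\Phi,(x,v))>0$.

We claim that $\dim K_x\ge m$ for $x\in Z_m(h)$. Otherwise there is a subspace $S$ of dimension $p=r-m+1$ with $S\cap K_x=0$. By the criterion just given, applied to $h|_S$, the restriction of $\Phi$ to $\Omega\times S$ has zero Lelong numbers on $\{x\}\times(S\setminus0)$. Let $\sigma$ be the invariant probability measure on the unit sphere of $S$. The standard formula $1/\det(h|_S)=\int e^{-p\Phi}d\sigma$ and Jensen's inequality give
\[
e^{-t\ph_m(z)}\le\det(h(z)|_S)^{-t}\le\int e^{-tp\Phi(z,v)}d\sigma(v),\qquad t\ge1.
\]
By Skoda's theorem, compactness of the sphere and homogeneity, the right-hand side is integrable near $x$. Hence $\nu(\ph_m,x)=0$, which proves the claim.

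For $c>0$, consider the set of $(y,v_1,\dots,v_m)\in Y\times(\C^r)^m$ such that the $v_i$ are linearly independent and $\nu(\Phi,(y,v_i))\ge c$ for all $i$. By Siu's theorem it is a countable union of complex manifolds. By the claim, the projections of these sets for $c=1,\frac12,\frac13,\dots$ cover $Y$. By Sard's theorem, the projection of one of the manifolds to $Y$ is a submersion at some point, and so has a local holomorphic section. Extend it to holomorphic sections $e_1,\dots,e_m$ of $E$, and complete these to a frame. The psh functions $\log\|e_i\|^2_h$ are locally bounded above and have Lelong number at least $c$ at all nearby points $y\in Y$. They are therefore at most $c\log|z-y|+C$, locally uniformly in $y$, and we can take $\beta=c/2$.
\end{proof}

We now place ourselves in the situation of Theorem \ref{thm:nec}. Let $Y$ be the submanifold, $q$ its codimension, and $d=d_m(P)$. Then $1\le q<d\le k\le n$. After scaling, we may assume that $h$ is bounded and that Lemma \ref{lma:frame} holds on $\{|z'|<1,\,|z''|<1\}$. Put
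\[
U=\{|z'|<1/2,\ |z''|<1/2\},\qquad K=\{|z'|\le1/4,\ |z''|\le1/4\}.
\]
Let $\kappa(y)=\kappa'(y')\kappa''(y'')$ be a product of smooth radial probability densities supported in the unit balls. For $0<\eps,\eta\le1/4$ put
\[
h_{\eps,\eta}(z)=\int h(z'+\eps y',z''+\eta y'')\,\kappa(y)\,dy.
\]
The metrics $h_{\eta,\eta}+\eta I$ decrease to $h$ as $\eta\to0$. The idea of the next proof is to fill in the degenerate directions in a thin tube around $Y$, using a weight with large curvature along $Y$.

\begin{prop}\label{prop:bubble}
For each $\eta$ there is a test form $\gamma$ supported in $K$ such that $\int P(E,g)\w\gamma$ is unbounded, as $g$ ranges over the smooth Griffiths negative metrics near $\overline U$ with $h<g\le h_{\eta,\eta}+\eta I$ on $\overline U$.
\end{prop}

\begin{proof}
\emph{Step 1: The metrics.} For $0<\tau<1/4$, let $\varrho=(|z'|^2+\tau^2)^{1/2}$ and $h^\tau(z)=h_{\eta\varrho(z),\eta}(z)$. This is a smooth matrix function. For a holomorphic section $\xi$ and complex $\eps$, the function
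\[
f(z,\eps)=\int e^{\Phi((z'+\eps y',\,z''+\eta y''),\,\xi(z))}\kappa(y)\,dy
\]
is psh in $(z,\eps)$ and depends only on $z$ and $|\eps|$. So it increases with $|\eps|$, and $h\le h^\tau\le h_{\eta,\eta}$. Moreover, $\|\xi\|^2_{h^\tau}$ is the supremum of the psh functions $f(z,\eta\,\ell(z',\tau))$ over the linear forms $\ell$ of norm one on $\C^{q+1}$. Hence it is psh.

Take numbers $b_1,\dots,b_m\in(0,\beta)$ and a positive semidefinite hermitian quadratic form $\psi(z'')$. Take also a smooth Griffiths negative metric $G(z'')$ on $\C^{r-m}$ with $I/2\le G\le I$ for $|z''|\le1/2$. These data will be specified in Step 4. For $M\ge0$ define
\[
g^{\tau,M}=h^\tau+\eta\Big(\diag\big((|z'|^2+\tau^2e^{M\psi})^{b_i}\big)_{i\le m}\oplus G\Big).
\]
This metric is smooth and Griffiths negative. If $\tau$ is small in terms of $M$, then $h<g^{\tau,M}\le h_{\eta,\eta}+\eta I$ on $\overline U$. For fixed $M$ we will compute
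\begin{equation}\label{eq:D}
D(M):=\lim_{\tau\to0}\int\big(P(E,g^{\tau,M})-P(E,g^{\tau,0})\big)\w\gamma .
\end{equation}
It is enough to choose the data and $\gamma$ so that $D$ is unbounded. Constants below may depend on $\eta$, $M$, $\gamma$ and the data, but not on $\tau$ or on the point.

\smallskip
\emph{Step 2: A uniform bound.} Put $\beta_i=\beta$ for $i\le m$, and $\beta_i=b_i=0$ for $i>m$. By the Cauchy--Schwarz inequality, $|h_{il}|\le C|z'|^{\beta_i+\beta_l}$. Differentiating the kernel in the definition of $h^\tau$ gives
\begin{equation}\label{eq:symbol}
|\partial_{z'}^{\alpha'}\partial_{z''}^{\alpha''}h^\tau_{il}|\le C_{\alpha',\alpha''}\,\varrho^{\beta_i+\beta_l-|\alpha'|}
\end{equation}
for all real derivatives.

Fix $z_0\in U$ and let $\varrho_0=\varrho(z_0)$. Use the frame $\varrho_0^{-b_i}e_i$ and the coordinates $w$ given by $z=z_0+(\varrho_0w',w'')$. The first $m$ added diagonal terms become
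\[
\eta\big(|z_0'/\varrho_0+w'|^2+(\tau/\varrho_0)^2e^{M\psi}\big)^{b_i},
\]
and the expression in parentheses is at least $1$ at $w=0$. Together with \eqref{eq:symbol}, this shows that at $w=0$ the $2$-jets of $g^{\tau,M}$ and $g^{\tau,0}$ are bounded, that both metrics are at least $\eta I/2$, and that the two jets differ by $O(\tau^2/\varrho_0^2)$. The form $P(E,g)$ is a smooth function of the $2$-jet of $g$, and $\gamma$ has bounded coefficients in the coordinates $w$. After the substitution $z'=\tau\zeta$, the integrand in \eqref{eq:D} is therefore bounded by
\[
C(1+|\zeta|^2)^{-q-1}
\]
times Lebesgue measure in $(\zeta,z'')$. This is integrable over $\C^q\times\{|z''|<1/2\}$.

\smallskip
\emph{Step 3: The limit.} If $f$ is a bounded psh function, then $f(\tau\zeta,z'')\to f(0,z'')$ in $L^1_\loc$ as $\tau\to0$. Indeed, the positive part of the difference tends to $0$ by upper semicontinuity, and the integral of the difference over any ball centered at $\zeta=0$ is non-negative. By polarization, the same convergence holds for the entries of $h$.

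In the variables $(\zeta,z'')$, the matrix $h^\tau$ is obtained from $h(\tau\zeta,z'')$ by a smoothing operator which does not depend on $\tau$. So the block $(h^\tau_{il})_{i,l>m}$ converges in $C^\infty_\loc$ to a smooth matrix $Q_0(z'')\ge0$. In the frame $\tau^{-b_i}e_i$, the other entries of $h^\tau$ tend to $0$ in $C^\infty_\loc$, by \eqref{eq:symbol} and because $b_i<\beta$ for $i\le m$. In this frame $g^{\tau,M}$ thus converges in $C^\infty_\loc$ to
\[
\eta\diag(e^{b_i\phi_M})_{i\le m}\oplus Q,\qquad\text{where }\ \phi_M=\log(|\zeta|^2+e^{M\psi}),\quad Q=Q_0+\eta G.
\]
The pullback of $\gamma$ converges to the pullback of $\gamma|_Y$.

Write $P=\sum_{l\le d}P_l(x_1,\dots,x_m;x_{m+1},\dots,x_r)$, with $P_l$ homogeneous of degree $l$ in the first group of variables. Each $P_l$ is symmetric in the second group, and $P_d\ne0$. The value of $(-1)^kP$ on the limit metric is
\[
\sum_{l\le d}(dd^c\phi_M)^l\w P_l\big(b;R(Q)\big).
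\]
The fiber integral of $(dd^c\phi_M)^l$ over $\zeta\in\C^q$ vanishes for $l<q$, and we claim that it equals $(M\,dd^c\psi)^{l-q}$ for $l\ge q$. Multiplying $\zeta$ by a non-vanishing holomorphic function of $z''$ changes $M\psi$ and $\phi_M$ by pluriharmonic functions. So we may assume that $M\psi$ and its differential vanish at the point considered. There $dd^c\phi_M=\omega_{FS}+(1+|\zeta|^2)^{-1}M\,dd^c\psi$, where $\omega_{FS}=dd^c\log(1+|\zeta|^2)$. The claim follows since
\[
\binom lq\int_{\C^q}(1+|\zeta|^2)^{q-l}\,\omega_{FS}^q=1.
\]
By Step 2 and dominated convergence,
\begin{equation}\label{eq:poly}
(-1)^kD(M)=\sum_{l=q+1}^dM^{l-q}\int_YP_l\big(b;R(Q)\big)\w(dd^c\psi)^{l-q}\w\gamma.
\end{equation}

\smallskip
\emph{Step 4: The choice of data.} Choose $b$ so that the polynomial $P_d(b;\cdot)$ is not identically zero. We want the $(k-d,k-d)$-form $\alpha=P_d(b;R(Q))$ to be non-zero at $z''=0$. If $m=r$, this is automatic. Otherwise let $\ell_{m+1},\dots,\ell_r$ be the coordinates in an orthonormal basis for $Q_0(0)+\eta I/2$, and take
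\[
G=\tfrac12I+|z''|^2\sum_{i>m}t_i|\ell_i|^2
\]
with small $t_i>0$. At $z''=0$ we then have $R(Q)=R_0+\eta\diag(t_i)\,dd^c|z''|^2$, where $R_0$ does not depend on $t$. So $\alpha(0)$ is a polynomial in $t$ with top degree part $P_d(b;t)(\eta\,dd^c|z''|^2)^{k-d}$. This part is not identically zero, as $k-d\le n-q$. Hence $\alpha(0)\ne0$ for suitable $t$.

The forms $(dd^c\psi)^{d-q}$, with $\psi$ as in Step 1, span all constant $(d-q,d-q)$-forms on $Y$. Since $k-q\le\dim Y$, we can choose $\psi$ with $\alpha\w(dd^c\psi)^{d-q}\ne0$ at $0$. Finally we choose $\gamma$, supported in $K$, so that the coefficient of $M^{d-q}$ in \eqref{eq:poly} is non-zero. Since $d>q$, the function $D$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
We construct $h_j$ inductively. By Hartogs' lemma there is $\eta\le1/(4j)$ such that $h_{\eta,\eta}+\eta I\le h_{j-1}$ on $\overline U$; for $j=1$ this requirement is void. Proposition \ref{prop:bubble} gives a test form $\gamma_j$ supported in $K$ and a smooth negative metric $h_j$, with $h<h_j\le h_{\eta,\eta}+\eta I$ on $\overline U$, such that
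\[
\Big|\int P(E,h_j)\w\gamma_j\Big|>j\,\|\gamma_j\|_{C^j}.
\]
The metrics $h_j$ decrease to $h$ on $U$, and the currents $P(E,h_j)$ are not equicontinuous on the Fr\'echet space of test forms supported in $K$. By the Banach--Steinhaus theorem they are unbounded on some test form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
The null vectors of $h$ define an analytic subset of the bundle of lines in $E$, with linear fibers. The set where $h$ has corank at least $m$ is the set over which these fibers have dimension at least $m-1$, so it is analytic.

Suppose that $h(x)$ has corank at least $m$. Each $v\in\ker h(x)$ satisfies $\|v\|_{h(z)}=O(|z-x|^\beta)$ for some $\beta>0$. By the min-max principle $\mu_m$ satisfies an estimate of the same kind, and so $x\in Z_m(h)$. Suppose instead that the corank is less than $m$. Then $h(x)$ is positive definite on a subspace $S$ of dimension $r-m+1$. Since the singularities are analytic, $\Phi$ is bounded near the product of $\{x\}$ with the unit sphere of $S$. By the min-max principle, $x\notin V_m(h)$. This proves the first assertion.

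Now (iii) implies (i) by Corollary \ref{cor:P}, and (i) clearly implies (ii). Theorem \ref{thm:nec}, applied to the regular part of a component of $V_m(h)$, shows that (ii) implies (iii).
\end{proof}

\section{Cohomology classes}\label{sec:coh}

\noindent Our regularizations are only local. To compare $h$ with a smooth metric globally, we join the two by a family over $\PP^1$, as in the construction of Bott--Chern forms in \cite{GS}.

\begin{proof}[Proof of Theorem \ref{thm:coh}]
It is enough to treat a product $\ck(h)$, where $h=(h^1,\dots,h^s)$ consists of negative metrics and satisfies \eqref{eq:condprod}.

We first extend Theorem \ref{thm:main} to tuples $g$ satisfying \eqref{eq:condprod} which are \emph{quasi-negative}, meaning that locally $e^\rho g$ is negative for some smooth psh function $\rho$. Suppose that $e^\rho g_j$ is a local regularization of $e^\rho g$. For a bundle of rank $r$ we have
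\[
c_l(E,g_j)=\sum_{i=0}^l\binom{r-i}{l-i}c_i(E,e^\rho g_j)\w(dd^c\rho)^{l-i},
\]
and \eqref{eq:condprod} persists when the $k_a$ are decreased. Hence $\ck(g_j)$ converges. The limit does not depend on $g_j$. It does not depend on $\rho$ either, because two choices can both be compared with their sum. We thus obtain a closed current $\ck(g)$ on the whole manifold.

Let $h_0$ be a tuple of smooth metrics on $E_1,\dots,E_s$. On the pullbacks of the bundles under $\pi\colon X\times\PP^1\to X$, consider
\[
H=\frac{h+|\zeta|^2h_0}{1+|\zeta|^2},\qquad\zeta\in\C\cup\{\infty\}.
\]
This tuple is quasi-negative, and $V_m(H^a)\subseteq V_m(h^a)\times\{0\}$ for $m\ge1$. So $\ck(H)$ is defined. For a smooth non-negative $(1,1)$-form $\sigma$ on $\PP^1$ with integral $1$, put $T_\sigma=\pi_*(\ck(H)\w\sigma)$. Two such forms differ by $dd^cf$ for a smooth function $f$ on $\PP^1$, and then
\begin{equation}\label{eq:exact}
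T_\sigma-T_{\sigma'}=dd^c\pi_*\big(f\,\ck(H)\big).
\end{equation}

If $h_j$ is a decreasing local regularization of $h$, then locally on $X$
\[
T_\sigma=\lim_{j\to\infty}\int_{\PP^1}\ck(h_j+|\zeta|^2h_0)\,\sigma(\zeta).
\]
By the extension above, $\ck(h_j+|\zeta|^2h_0)$ tends to $\ck(h)$ as $j\to\infty$ and $\zeta\to0$ in any manner. The same form equals $\ck(h_0+|\zeta|^{-2}h_j)$, which tends to $\ck(h_0)$ as $j\to\infty$ and $\zeta\to\infty$. Consequently $T_\sigma\to\ck(h)$ when the support of $\sigma$ shrinks to $0$, and $T_\sigma\to\ck(h_0)$ when it shrinks to $\infty$.

By \eqref{eq:exact}, $\ck(h)-\ck(h_0)$ is a weak limit of $dd^c$-exact currents on $X$. It therefore vanishes on all closed test forms, and it is exact by de Rham's theorem. If $X$ is compact, then the Bott--Chern cohomology is finite-dimensional, so the $dd^c$-exact currents form a closed subspace. In that case $\ck(h)-\ck(h_0)$ is $dd^c$-exact.
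\end{proof}

\end{document}
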